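# A short proof of the localization scale of the one-dimensional block Anderson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yin proved that bulk eigenvectors of the block Anderson model on a cycle, with $W\times W$ GUE blocks and hopping $g$, have localization length $\min\{N,\max\{W,W^2g^2\}\}$ up to a factor $W^{o(1)}$, uniformly in the coupling and the volume. We give a short proof of the full theorem. We reveal the blocks one at a time and replace the unrevealed part of the chain by an absorbing lead. The local density of states is then almost a positive martingale, with relative variance of order $1/(Wg^2)$ per block. Both bounds follow from this.

## 1. Introduction

Let $V_a$, $a\in\mathbb Z_L$, be independent $W\times W$ GUE matrices with entry variance $1/W$. Put $N=WL$ and, for $g\ge0$,
$$(H\psi)_a=V_a\psi_a+g\psi_{a-1}+g\psi_{a+1},\qquad \psi_a\in\mathbb C^W .$$
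The spectrum is almost surely simple. In [Y] this matrix is divided by $\max\{1,g\}$, which does not affect eigenvectors.

For a unit vector $\psi$, let $\ell(\psi)$ be the least number of cyclically consecutive coordinates carrying at least half of its mass. Let $\nu$ be the probability measure whose Stieltjes transform $m=m(z)$ solves
$$m=f(z+m),\qquad f(w)=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{dp}{2g\cos p-w}. \tag{1.1}$$
For $0<\kappa<1/2$ set
$$J=\{E:\nu((-\infty,-|E|])\ge\kappa/2\},\qquad \xi=\max\{1,Wg^2\},\qquad \ell_*=W\min\{L,\xi\}.$$
Given $\tau>0$, call an eigenvector *good* if $W^{-\tau}\ell_*\le\ell(\psi)\le W^\tau\ell_*$, and *bad* otherwise.

**Theorem 1.** *Fix $\kappa\in(0,1/2)$ and $\tau,D>0$. The following hold for all sufficiently large $W$, uniformly in $g\ge0$ and $L\ge3$.*

*(a) The expected number of bad eigenvectors with eigenvalue in $J$ is at most $W^{-D}N$. If $L\le W^{\tau/2}$, the same is true with $\mathbb R$ in place of $J$.*

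*(b) Let $J_L=\mathbb R$ for $L<L_\kappa$ and $J_L=J$ otherwise. With $0/0=0$,*
$$\mathbb E\,\frac{\#\{\text{good eigenvectors with eigenvalue in }J_L\}}{\#\{\text{eigenvalues in }J_L\}}\ge1-W^{-D}.$$

Here $L_\kappa$ is any constant such that, for $L\ge L_\kappa$, the interval $J$ contains a fixed positive fraction of the eigenvalues with overwhelming probability. Section 7 shows that such constants exist. The threshold in [Y] is defined by a stronger property, so (b) is the main theorem of [Y].

**Previous results.** Peled, Schenker, Shamis and Sodin [PSSS] proved localization for $g\le cW^{-1/2}$. Truong, Yang and Yin [TYY] proved the lower bound for $W^{-1/2+\epsilon}\le g\le W^{-\epsilon}$, using the loop hierarchy of Yau and Yin [YY]. Drogin proved localization on the scale $W^2$ for band matrices [D1], and for GOE blocks at $g=1$ [D2].

To my knowledge, the only earlier proof of Theorem 1 is Yin's [Y]. Its lower bound uses resolvent loops of all lengths, their deterministic limits, and a spatial sampling scheme. Its upper bound treats five ranges of $g$, using vector fields on products of transfer matrices and drift expansions of arbitrarily high order.

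For Gaussian band matrices, Lai and Yang [LY] reduced the loop analysis in dimension two to loops of length at most two. Ghosal and Remy [GR] described the one-dimensional critical window through the DMPK diffusion.

**What is new.** The theorem is Yin's; the proof is new. It rests on one process, the *sweep* of Section 3, along which we follow $M=\operatorname{Im}v^*Gv$ for a fixed vector $v$.

- By Ward's identity, each block adds variance at most $C/(Wg^2)$ to $\log M$. So $M$ stays bounded over much fewer than $Wg^2$ blocks, which gives the lower bound.
- This variance bound is attained up to a constant. So $M$ decays exponentially on longer scales, which gives the upper bound.
- The errors are governed by two scalars that satisfy the same damped equation.

There is no loop hierarchy, diffusion profile or expansion in $g$. One argument covers all $g\ge W^{-1/2+\epsilon}$ and all bulk energies. Smaller $g$ needs one further estimate on a single block.

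**Credit.** Following a resolvent along characteristics is a standard method; see for example [SW]. Growing a wire slice by slice goes back to [Do, MPK]. We use fractional moments as in [AM], and Schenker's principle that fluctuations force decay [S]. From [Y] we borrow, and reprove, some elementary devices: unitary invariance, cutting off long cycles, Poisson smoothing, and transfer bounds and spectral averaging on $g^2$ blocks. Our two scalars are relatives of the first moments in Yin's large-coupling expansion.

**Quoted results.** Besides textbook tools we use two facts about $X+V$, where $X$ is a fixed Hermitian matrix and $V$ is one GUE block. They are needed only in Section 5.2.

**(A)** [APSSS, Theorems 1 and 2]. The number $\mathcal N$ of eigenvalues in an interval $I$ satisfies $\mathbb E\mathcal N\le CW|I|$ and $\mathbb E\mathcal N(\mathcal N-1)\le(CW|I|)^2$, with an absolute constant $C$.

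**(B)** [BH; J, (2.18)]. If $X$ has eigenvalues $a_1,\dots,a_W$, the mean number of eigenvalues per unit length is
$$\rho(\lambda)=\frac{W}{(2\pi i)^2}\int dw\oint d\omega\,\frac{\Phi(w)}{\Phi(\omega)(w-\omega)},\qquad \Phi(w)=e^{W(w-\lambda)^2/2}\prod_j(w-a_j).$$
Here $\omega$ encircles the $a_j$ counterclockwise, and $w$ runs up a vertical line to the right of that contour.

## 2. Preliminaries

We may assume $\tau<1$. Put
$$\delta=\tau/200,\qquad h=\max\{1,g\},\qquad r_0=\lfloor h^2\rfloor+1,\qquad T=\lceil h^2\log^2W\rceil .$$
Constants $c,C$ do not depend on $W,g,L$ or $E\in J$. An event holds *with overwhelming probability* (w.o.p.) if, for every $D$, it fails with probability at most $W^{-D}$ for large $W$, uniformly in these parameters. We write $A\prec B$ if $|A|\le W^\epsilon B$ w.o.p. for every $\epsilon>0$. A continuous martingale with quadratic variation at most $\sigma^2$ moves by at most $\sigma\log W$ w.o.p.

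We write $G_{ab}$ for the blocks of $G$, $P_I$ for the projection onto the blocks in $I$, and $\langle A\rangle=W^{-1}\operatorname{Tr}A$.

If $G=K^{-1}$ and $\operatorname{Im}K=-\Gamma\le0$, *Ward's identity* reads
$$\operatorname{Im}v^*Gv=\|\Gamma^{1/2}Gv\|^2=\|\Gamma^{1/2}G^*v\|^2. \tag{2.1}$$
If $G'=K'^{-1}$ and $\chi$ is a cutoff equal to $1$ on the support of $v$, then
$$v^*G'v-v^*Gv=v^*G(K\chi-\chi K')G'v. \tag{2.2}$$
We often bound (2.2) by $(\operatorname{Im}v^*Gv\cdot\operatorname{Im}v^*G'v)^{1/2}$ using (2.1). The two imaginary parts then agree within a factor $3$.

Let $B_a(s)$ be independent Hermitian Brownian motions with $B_a(1)=V_a$. If some diagonal blocks of $K$ evolve by $dK_{bb}=dB_b+m\,ds$, Itô's formula gives, summing over these blocks,
$$dG=\sum_b\big(-GP_b\,dB_b\,P_bG+y_b\,GP_bG\,ds\big),\qquad y_b=\langle G_{bb}\rangle-m. \tag{2.3}$$

**Lemma 2.** *Let $z=E+i\eta$ with $E\in J$ and $0\le\eta\le1/h$. Define $\zeta$ by $z+m=\zeta+g^2/\zeta$ and $|\zeta|>g$. Put $\theta=g/\zeta$ and $\beta=\operatorname{Im}m$. Then $m=-1/\zeta+\theta^2m$ and*
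$$\operatorname{Im}\zeta\asymp|\zeta|\asymp h,\quad \beta\asymp|m|\asymp h^{-1},\quad 1-|\theta|^2\asymp h^{-2},\quad |\partial_z\zeta|+h^2|\partial_zm|\le C .$$
*Moreover $\nu$ has density at most $C/h$ on $J$, $|J|\asymp h$, and $|E|\le(2-c)g$ if $g\ge C$.*

*Proof.* Let $\eta>0$, $w=z+m$ and $\phi=\arg\zeta\in(0,\pi)$. Evaluating $f$ gives $m=-(\zeta-g^2/\zeta)^{-1}$, which is the stated identity. It implies
$$\int\log(z-\lambda)\,d\nu(\lambda)=\log\zeta+m^2/2,$$
since both sides have derivative $-m$ and agree at infinity. Taking imaginary parts and using $E\in J$,
$$\phi+\beta\operatorname{Re}m\in[\pi\kappa/4,\ \pi-\pi\kappa/4].$$
As $\operatorname{Re}m$ and $\cos\phi$ have opposite signs, $\phi$ lies in the same interval. Hence $\beta\asymp|m|\asymp1/|\zeta|$.

The imaginary part of $w=\zeta+g^2/\zeta$ gives $(|\zeta|^2-g^2)\sin\phi=|\zeta|(\eta+\beta)\asymp1+\eta|\zeta|$. So $|\zeta|\asymp h$ and $|\zeta|^2-g^2\asymp1$. For large $g$, the real part gives $E=2g\cos\phi+O(1/g)$.

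Put $R=(2g\cos p-w)^{-1}$. Averaging $\operatorname{Re}R^2=|R|^2-2(\operatorname{Im}R)^2$ over $p$ gives $\operatorname{Re}f'(w)\le1-2\beta^2$. Also $|f'(w)|=|wm^3|\le Ch^{-2}$, so $|1-f'(w)|\ge c$. The derivative bounds now follow from $\partial_zm=f'/(1-f')$ and $2\zeta=w-1/m$. They extend everything to $\eta=0$.

The density bound follows from $\beta\le C/h$. With $\nu(J)\ge1/2$ it gives $|J|\ge ch$. Chebyshev's inequality gives $|J|\le Ch$. ∎

From now until Section 7, $g>0$ unless stated otherwise. The next lemma says that solutions change little over $h^2$ blocks.

**Lemma 3.** *Fix $E\in J$, a constant $C_0$, and an interval $I$ of $r\le2h^2$ blocks. There is a random $\Lambda\ge1$ with $\mathbb E\Lambda^p\le C_pW$ for all $p$, hence $\Lambda\prec1$, with the following property. Suppose $s\in[0,1]$, $|\omega-E|\le C_0h/r$, and*
$$g(u_{a-1}+u_{a+1})+(B_a(s)-\omega)u_a=f_a \tag{2.4}$$
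*at the interior blocks of $I$. Then*
$$\max_{I}\|u_a\|^2\le\Lambda\Big(\frac1r\sum_I\|u_a\|^2+\frac1{h^2}\Big(\sum\|f_a\|\Big)^2\Big). \tag{2.5}$$

*Proof.* If $g$ or $r$ is bounded, take $\Lambda=r$. Otherwise $\mathbf u_a=(u_{a+1},u_a)$ satisfies
$$\mathbf u_a=\mathcal T_a\mathbf u_{a-1}+(f_a/g,0),\qquad \mathcal T_a=\begin{pmatrix}(\omega-B_a(s))/g&-1\\1&0\end{pmatrix}.$$
Let $\Pi_j(s,\omega)$ be the product of the first $j$ of these matrices, and $\Pi=\sup_{j,s,\omega}\|\Pi_j\|$. Symplecticity gives $\|\Pi_j(s,\omega)^{-1}\|=\|\Pi_j(s,\bar\omega)\|$. Thus $\|\mathbf u_a\|\le\Pi^2(\|\mathbf u_b\|+\sum\|f_c\|/g)$, and averaging over $b$ gives (2.5) with $\Lambda=C\Pi^4$.

Since $|E|\le(2-c)g$, a bounded change of basis makes $\mathbb E\mathcal T_a$ a unitary matrix plus $O(1/r)$. For even $p$, expand the Schatten norm $\|\Pi_j\|_p^p$ in powers of the last matrix $B_a(s)/g$. The linear term has mean zero, so Hölder's inequality gives $\mathbb E\|\Pi_j\|_p^p\le(1+C_p/r)\,\mathbb E\|\Pi_{j-1}\|_p^p$. Hence $\mathbb E\|\Pi_j\|^p\le C_pW$.

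The matrix $(\mathbb E\mathcal T_a)^{-j}\Pi_j$ is a martingale in $j$ and in $s$, so Doob's inequality, used twice, handles these two suprema. Cauchy's formula on a circle of twice the radius handles the supremum over $\omega$. ∎

Suppose $G=K^{-1}$, the rows of $K$ in the interior of $I$ are as in (2.4), and $\operatorname{Im}K\le-\sigma P_I$ with $\sigma\le Ch/r$. Then
$$\|G_{ab}\|\le C\Lambda/(\sigma r)\qquad(a,b\in I). \tag{2.6}$$
Indeed, let $v$ be a unit vector in block $b$ and $U=\max_I\|(Gv)_a\|$. By (2.1) and (2.5), $U^2\le\Lambda(U/(\sigma r)+h^{-2})$.

**Lemma 4 (Wegner bound).** *Let $E\in J$ and let $I$ be an interval of $r_0$ blocks. Let $K$ be a deterministic matrix plus $\bigoplus_{a\in I}V_a$. Assume that $\operatorname{Im}K\le0$ and that the rows of $K$ in the interior of $I$ are those of $H-E$. If $G=(K-i\eta)^{-1}$ with $0<\eta\le1/h$, and $v$ is a unit vector supported in at most two blocks of $I$, then*
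$$\mathbb E\operatorname{Im}v^*Gv\le CW^2/h,\qquad \mathbb E|v^*Gv|^{1/2}\le CW/\sqrt h .$$

*Proof.* On $I$ write $V_a=V_a^\circ+x$, where $x=r_0^{-1}\sum_I\langle V_a\rangle$. This Gaussian scalar is independent of $V^\circ$ and has standard deviation $\sigma=1/(W\sqrt{r_0})$.

Let $F(x)$ be $\operatorname{Im}v^*Gv$ or $\operatorname{Re}(-iv^*Gv)^{1/2}$. The latter is comparable to $|v^*Gv|^{1/2}$. In both cases $F$ is positive, bounded and harmonic for $\operatorname{Im}x\le0$. A Gaussian density is at most $C$ times its convolution with the Cauchy density of the same scale. Therefore $\mathbb EF(x)\le C\,\mathbb EF(x-i\sigma)$. Now apply (2.6). ∎

## 3. The sweep

Take $z$ as in Lemma 2 and a $W\times W$ *boundary matrix* $X$ with $\operatorname{Im}X\le0$. For $s\in[0,1]$ put $z_s=\zeta-sm$ and $\gamma=\gamma_s=\operatorname{Im}z_s$. Then
$$z_1=z-g\theta,\qquad \gamma_1=\eta+|\theta|^2\gamma_0,\qquad \int_0^1\frac{ds}{\gamma_s^2}=\frac1{\gamma_0\gamma_1}\le\frac C{g^2}. \tag{3.1}$$

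At time $t=b-1+s$, let $K_t$ be the block tridiagonal matrix on $\{1,\dots,b\}$ with hopping $g$ and diagonal blocks
$$V_1-z,\ \dots,\ V_{b-1}-z,\ B_b(s)-z_s,$$
with $X$ added to the first block. Put $G=K_t^{-1}$. The inverse exists because $\operatorname{Im}K_t\le-\gamma P_b$, so a null vector vanishes at $b$ and then everywhere.

Each integer time occurs twice, as the end of block $b$ and as the start of block $b+1$. Eliminating the new diagonal block $-\zeta$ adds $g\theta$ to $V_b-z$, which gives $V_b-z_1$. So the passage leaves the old entries of $G$ unchanged. The new entries are
$$G_{b+1,a}=\theta G_{ba},\qquad G_{a,b+1}=\theta G_{ab},\qquad G_{b+1,b+1}-m=\theta^2(G_{bb}-m). \tag{3.2}$$
By Schur's formula, the blocks after $b$ form a new sweep, with boundary matrix
$$X_b=-g^2(X_{b-1}+V_b-z)^{-1},\qquad X_0=X. \tag{3.3}$$

**The trace at the front.** Put $\mathcal G=G_{bb}$, $y=\langle\mathcal G\rangle-m$ and $Y=\gamma y$. By (2.3),
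$$dY=\Big(\alpha+\frac{\operatorname{Im}Y}{\gamma^2}\Big)Y\,dt-\gamma\langle\mathcal G^2dB_b\rangle,\qquad \alpha=\langle\mathcal G^2\rangle-\frac{\langle\operatorname{Im}\mathcal G\rangle}{\gamma}. \tag{3.4}$$
At a passage, $Y$ is multiplied by $\theta^2\gamma_0/\gamma_1$, which has modulus at most $1$.

Ward's identity gives $\gamma\mathcal G^*\mathcal G\le\operatorname{Im}\mathcal G$ and $\|\mathcal G\|\le1/\gamma$. Since $\operatorname{Re}\langle\mathcal G^2\rangle=\langle\mathcal G^*\mathcal G\rangle-2\langle(\operatorname{Im}\mathcal G)^2\rangle$, we obtain the key inequality
$$\operatorname{Re}\alpha\le-2\langle\operatorname{Im}\mathcal G\rangle^2. \tag{3.5}$$

**The local density of states.** Fix $v\ne0$ in a block that has been reached, and put
$$M=\operatorname{Im}v^*Gv,\qquad u=(Gv)_b,\qquad \tilde u=(G^*v)_b,\qquad k=\gamma\,\tilde u^*u/M .$$
The process $M$ is positive and continuous. By (2.1), $\gamma\|u\|^2\le M$ and $\gamma\|\tilde u\|^2\le M$, so $|k|\le1$. By (2.3), $dM=\operatorname{Im}(-\tilde u^*dB_b\,u+y\,\tilde u^*u\,dt)$. Hence
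$$d\log M=d\mathcal M-\tfrac12d[\mathcal M]+\frac{\operatorname{Im}(Yk)}{\gamma^2}dt, \tag{3.6}$$
where $\mathcal M$ is a martingale with
$$d[\mathcal M]=\frac{\|u\|^2\|\tilde u\|^2-\operatorname{Re}\,(\tilde u^*u)^2}{2WM^2}\,dt\le\frac{dt}{W\gamma^2}. \tag{3.7}$$

**Lemma 5 (damping).** *Suppose that the following hold up to a stopping time bounded by $W^3h^2$.*

- *Inside blocks, $dZ=(\alpha Z+F)dt+d\mu$, where $\operatorname{Re}\alpha\le-\beta^2/2$ and $\mu$ is a continuous martingale.*
- *At passages, $Z$ is multiplied by a nonzero constant of modulus at most $1$.*
- *On every time interval of length $T$, $\int|F|dt\le\varepsilon$ and $\int d[\mu]\le\varepsilon^2$, where $\varepsilon$ is deterministic.*

*Then w.o.p. $|Z_t|\le e^{-\beta^2t/2}|Z_0|+C\varepsilon\log W$ up to the stopping time.*

*Proof.* Multiplying by an adapted phase, we may assume that $\alpha$ is real and that the jump factors are positive. Then
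$$Z_t=U(0,t)Z_0+\int_0^tU(s,t)(F\,ds+d\mu),$$
where $0<U(s,t)\le e^{-\beta^2(t-s)/2}$ is increasing in $s$. W.o.p. $\mu$ moves by at most $\varepsilon\log W$ on each of the at most $W^3$ intervals $[jT,(j+1)T]$. Integrating by parts pathwise, such an interval contributes at most $C\varepsilon\log W$ times the maximum of $U(\cdot,t)$ on it. These maxima have bounded sum. ∎

**Proposition 6.** *Let $Wg^2\ge W^{4\delta}$ and $|Y_0|\le CW^{-1+\delta}$. Then w.o.p., for all $t\le W^3h^2$,*
$$|Y_t|\le e^{-\beta^2t/2}|Y_0|+W^{-1}\log^3W,\qquad \operatorname{Re}\alpha\le-\beta^2/2 .$$

*Proof.* We have $h^2/g^2\le W^{1-4\delta}$. So on any time interval of length $T$,
$$\int\gamma^{-2}dt\le CW^{1-4\delta}\log^2W. \tag{3.8}$$
Stop when $|Y|$ reaches $W^{-1+3\delta/2}$. Until then $|y|\le|Y|/\gamma_1\le\beta/2$, so (3.5) gives $\operatorname{Re}\alpha\le-\beta^2/2$.

By (3.8), the term $F=Y\operatorname{Im}Y/\gamma^2$ in (3.4) has $\int|F|\le1/W$ on each such interval. The martingale has variance rate $\gamma^2W^{-3}\|\mathcal G^2\|_{\rm HS}^2\le2\beta/(W^2\gamma)$. Over one block this integrates to $2W^{-2}\log(\gamma_0/\gamma_1)\le CW^{-2}h^{-2}\log W$.

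Lemma 5 applies with $\varepsilon=CW^{-1}\log^{3/2}W$. It gives the stated bound, so w.o.p. the stop does not occur. ∎

## 4. The lower bound

**The single-block scale.** Suppose $\min\{L,\xi\}\le W^{\tau/2}$, allowing $g=0$. Call a coordinate heavy if it carries mass more than $W^{-1+\tau/2}/4$. If $\ell(\psi)<W^{-\tau}\ell_*\le W^{1-\tau/2}$, the heavy coordinates carry mass at least $1/4$.

The law of $H$ is invariant under rotating every block by the same Haar unitary. After this rotation, the expected heavy mass of any unit vector is at most $We^{-cW^{\tau/2}}$. This proves the lower bound at all energies.

For the rest of the section, $n=\min\{L,Wg^2\}>W^{\tau/2}$.

**Proposition 7.** *Suppose $n\ge W^{3\delta}h^2$. Put*
$$\eta'=W^{-1+\delta}/h,\qquad j_0=\lfloor W^{-2\delta}n/(3T)\rfloor,\qquad \eta=\eta'/j_0 .$$
*If $E\in J$ and $v$ is a unit vector in a block $a$, then $\operatorname{Im}v^*(H-E-i\eta)^{-1}v\le C/h$ w.o.p.*

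*Proof.* Write $z=E+i\eta$ and $z'=E+i\eta'$. Primed quantities refer to $z'$. Note that $\eta\ge W^{-2}/h$.

*Step 1: reductions.* We may assume $L\le L_1=\lfloor W^3h^2\rfloor$. Otherwise close the $L_1$ blocks around $a$ into a cycle and use (2.2) with a tent function $\chi$. The commutator has norm at most $Cg/L_1\le\eta$, so we lose a factor at most $3$.

Let $I_1,\dots,I_{j_0}$ be consecutive disjoint arcs of $3T$ blocks following $a$. Let $G=(H-z)^{-1}$, and let $G^{(j)}$ be obtained by replacing $z$ with $z'$ on $I_j$. For some $j$,
$$\eta'\|P_{I_j}Gv\|^2\le\eta\|Gv\|^2=\operatorname{Im}v^*Gv .$$
For that $j$, (2.2) gives $\operatorname{Im}v^*Gv\le3\operatorname{Im}v^*G^{(j)}v$. Since $j_0\le W$, it suffices to treat one $G^{(j)}$.

Number the cycle so that the middle third of $I_j$ is $S=\{t_1+1,\dots,L\}$, where $t_1=L-T$. The spectral parameter is $z'$ on $S$ and on the first and last $T$ blocks of $[1,t_1]$. It is $z$ elsewhere. Also $0<t_1-a\le W^{-2\delta}n$.

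*Step 2: sweep through $[1,t_1]$.* Start from $X=g^2/\zeta'$, so that $Y_0=0$. At the two places where the spectral parameter changes, switch the newly attached block between $-\zeta'$ and $-\zeta$.

By Lemma 2, $|\zeta-\zeta'|\le C\eta'$, while $\gamma_0\asymp h$. So a switch changes $M$ by a factor at most $3$, and changes $y$ by at most $C\eta'/h^2$. Proposition 6 therefore applies on each of the three stretches. W.o.p., $|Y|\le CW^{-1+\delta}$ throughout and $|Y|\prec1/W$ at the end.

When block $a$ is reached, $M\le1/\gamma_0\le C/h$. Over the remaining time, $\int\gamma^{-2}dt\le CW^{1-2\delta}$. By (3.6) and (3.7), the total drift and quadratic variation of $\log M$ are $O(W^{-\delta})$. Hence $M\le C/h$ at the end, w.o.p.

Let $G^\infty=(K^\infty)^{-1}$ be the resolvent on $\mathbb Z$ with the true blocks on $[1,t_1]$ and diagonal blocks $-z'-m'$ elsewhere. Eliminating a half-line adds $g^2/\zeta'$ to the adjacent block. So on $[1,t_1]$, $G^\infty$ is the final resolvent of the sweep. Iterating (3.2), we get
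$$\operatorname{Im}v^*G^\infty v\le C/h\ \text{ w.o.p.},\qquad \sup_{b>t_1}|\langle G^\infty_{bb}\rangle-m'|\le|Y|/\gamma_0'\prec\frac1{Wh}. \tag{4.1}$$

*Step 3: return to the cycle.* Let $K(s)$ be the operator on the cycle with diagonal blocks $B_b(s)-z'-(1-s)m'$ for $b\in S$ and the true blocks elsewhere. From now on $G=K(s)^{-1}$ and $\beta=\operatorname{Im}m'$. At $s=1$ we have $G=G^{(j)}$.

At $s=0$, apply (2.2) to $G$, $G^\infty$ and a unit vector $e$ in a block $b\in[1,t_1+T/2]$. Take $\chi$ piecewise linear, equal to $1$ on $[-T/10,\,t_1+6T/10]$ and to $0$ outside $[-T/5,\,t_1+7T/10]$. This interval embeds in the cycle.

The commutator has norm at most $Cg/T\le\beta$. It lives on the two ramps, where both operators have absorption at least $\beta$. Outside $[1,\max\{b,t_1\}]$, the vector $G^\infty e$ decays by exactly the factor $\theta'$ per block, and $|\theta'|^{T/20}\le W^{-10}$. So (2.1) gives
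$$|e^*Ge-e^*G^\infty e|\le W^{-10}(\operatorname{Im}e^*Ge\cdot\operatorname{Im}e^*G^\infty e)^{1/2}.$$
Combine this with (4.1), and use the reflection $b\mapsto t_1+1-b$ for the other half of $S$. With $y_b=\langle G_{bb}\rangle-m'$, we obtain at $s=0$
$$\operatorname{Im}v^*Gv\le C/h\ \text{ w.o.p.},\qquad \max_{b\in S}|y_b|\prec\frac1{Wh}. \tag{4.2}$$

*Step 4: reveal $S$.* Let $s$ run from $0$ to $1$. Each block of $S$ has absorption $\sigma=\eta'+(1-s)\beta$. Put $\varrho=h^2\sigma$, so that
$$d\varrho=-h^2\beta\,ds,\qquad cW^{-1+\delta}\le\beta\varrho\le C .$$
Write $\|y\|_p=(T^{-1}\sum_S|y_b|^p)^{1/p}$. Stop when $\|y\|_2$ reaches $W^{\delta/3}/(W\varrho)$. Until then $\|y\|_1\le\beta$. All estimates below are simultaneous in $s$ up to the stop, and in $b,c\in S$.

Cover $S$ by $O(\log^2W)$ subintervals of length $r_0$. Let $e$ be a unit vector in any one block, and let $u=Ge$ or $u=G^*e$. By Lemma 3 and (2.1),
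$$\max_S\|u_b\|^2\prec h^{-2}\Big(1+\sum_S\|u_b\|^2\Big)\le\frac{C(\beta+\operatorname{Im}e^*Ge)}{\varrho}. \tag{4.3}$$
This implies
$$\|G_{bc}\|\prec1/\varrho,\qquad \langle G_{bc}G_{bc}^*\rangle\prec\beta/\varrho. \tag{4.4}$$
The first bound follows as in (2.6). For the second, averaging (4.3) over a basis of block $c$ gives the bound $(\beta+|y_c|)/\varrho$. Insert this into the first inequality of (4.3), applied to $G^*$ and a basis of block $b$. This replaces $|y_c|$ by $\|y\|_1\le\beta$.

By (2.3), $y_b=\mu_b+\tilde y_b$, where $\mu_b$ is a martingale starting at $y_b(0)$ and
$$\frac{d\tilde y_b}{ds}=\sum_{c\in S}\langle G_{bc}G_{cb}\rangle y_c,\qquad \frac{d[\mu_b]}{ds}=W^{-3}\sum_{c\in S}\|G_{cb}G_{bc}\|_{\rm HS}^2\prec\frac{h^2\beta}{W^2\varrho^3}.$$
Thus $[\mu_b]\prec(W\varrho)^{-2}$. We claim that
$$\|\mu\|_2\prec1/(W\varrho). \tag{4.5}$$
A union bound is not available, because $T$ can be arbitrarily large. Instead, freeze each $\mu_b$ when $[\mu_b]$ reaches $W^\epsilon(W\varrho)^{-2}$; w.o.p. none is frozen before the stop. The Burkholder–Davis–Gundy inequality on dyadic ranges of $\varrho$ bounds every $L^p$ norm of $\sup_sW\varrho|\mu_b-\mu_b(0)|$ by $C_pW^\epsilon$. Minkowski's inequality passes this to the average over $b$. With (4.2), this proves (4.5).

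By Ward's identity and Cauchy–Schwarz, $\sum_{b\in S}|\langle G_{bc}G_{cb}\rangle|\le(\beta+|y_c|)/\sigma$. Therefore
$$\frac d{ds}\big(\sigma\|\tilde y\|_1\big)\le-\beta\|\tilde y\|_1+\beta\|y\|_1+\|y\|_2^2\le\beta\|\mu\|_1+\|y\|_2^2\prec\frac{\beta}{W\varrho}.$$
Integrating gives $\|y\|_1\prec1/(W\varrho)$. Then (4.4) gives
$$|\tilde y_b|\prec\int\frac{h^2\beta}{W\varrho^2}\,ds\le\frac1{W\varrho}.$$
So $\|y\|_2\prec1/(W\varrho)$, and w.o.p. the stop does not occur.

Finally, by (2.3) and (4.3), the drift and variance rates of $\log(\beta+\operatorname{Im}v^*Gv)$ are $\prec h^2/(W\varrho^2)$. The integral of this over $[0,1]$ is at most $CW^{-\delta}$. With (4.2), this proves the proposition. ∎

**From the resolvent to eigenvectors.** Let $r=\min\{L,r_0\}$. If $n\ge W^{3\delta}h^2$, take $\eta$ from Proposition 7. Otherwise take $\eta=h/r$, and note that $r\ge W^{-3\delta}n$. In both cases $\eta\le|J|$, and $G=(H-E-i\eta)^{-1}$ satisfies, for $E\in J$,
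$$\eta\|\operatorname{Im}G_{aa}\|\prec W^{3\delta}/n,\qquad \mathbb E\|G_{aa}\|^2\le W^C/h^2. \tag{4.6}$$
In the first case, the first bound follows by summing Proposition 7 over a basis. The other assertions follow from (2.6).

Call block $a$ heavy for $\psi$ if $\|\psi_a\|^2>q=W^{4\delta}/n$. If $\psi$ has eigenvalue $\lambda$ and $|E-\lambda|\le\eta$, then $\operatorname{Im}G_{aa}\ge\psi_a\psi_a^*/(2\eta)$. Summing over eigenpairs,
$$\sum_{\lambda\in J}\|\psi_a\|^2\,\mathbf 1\{a\text{ heavy}\}\le2\int_J\operatorname{Tr}\operatorname{Im}G_{aa}\ \mathbf 1\{\eta\|\operatorname{Im}G_{aa}\|\ge q/2\}\,dE .$$
By (4.6), Cauchy–Schwarz and $|J|\le Ch$, the expectation is smaller than any power of $1/W$.

An interval of fewer than $W^{-\tau}\ell_*$ coordinates meets at most $W^{-\tau}n+2$ blocks. The light blocks among these carry mass less than $1/4$. So an eigenvector with $\ell(\psi)<W^{-\tau}\ell_*$ has heavy mass at least $1/4$. Summing over $a$ proves the lower bound in Theorem 1(a).

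## 5. Decay of $M$

In this section $z=E\in J$ is real, $X$ is Hermitian, and $v$ lies in the first block. Ward's identity is now an equality:
$$M=\gamma\|u\|^2=\gamma\|\tilde u\|^2 .$$
By Schur's formula, after time $b$ the process $M$ is that of a new sweep. It has boundary matrix $X_b$ and vector $v_b=-g(X_{b-1}+V_b-E)^{-1}v_{b-1}$, where $v_0=v$. We call this the Markov property. Put $n_0=\lceil W^{50\delta}\xi\rceil$.

**Proposition 8.** *There is a deterministic Hermitian $X_*$ with $\|X_*\|\le CWh$ such that, for $X=X_*$ and with probability at least $1-W^{-1/5}$,*
$$M_{n_0}\le e^{-W^{\delta/2}}\|v\|^2/h\qquad\text{for all }v .$$

Since $M_{n_0}$ is a nonnegative quadratic form in $v$, it suffices to consider the $W$ basis vectors. For these, $M_0\le C/h$.

### 5.1. Proof for $Wg^2\ge W^{4\delta}$

Consider the Cauchy law that is the harmonic measure of the lower half-plane at $g^2/\zeta$. Under it, $(x-\zeta)^{-1}$ has mean $(g^2/\zeta-\zeta)^{-1}=m$. Let $X_*$ be diagonal, with the $(j-\frac12)/W$ quantiles of this law as entries. Then $\|X_*\|\le CWh$. The function $(x-\zeta)^{-1}$ has total variation $\pi/\gamma_0$, so $|Y_0|\le\pi/W$. Proposition 6 gives $|Y|\prec1/W$ up to time $n_0$.

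By (2.3), $du=\mathcal G(y\,dt-dB_b)u$ and $d\tilde u^*=\tilde u^*(y\,dt-dB_b)\mathcal G$. Hence
$$d(\tilde u^*u)=\big(\langle\mathcal G^2\rangle\,\tilde u^*u+2y\,\tilde u^*\mathcal Gu\big)dt-\tilde u^*(\mathcal G\,dB_b+dB_b\,\mathcal G)u .$$
Using $\|\mathcal G\|\le1/\gamma$, (3.6) and (3.7), we find
$$dk=(\alpha k+F)dt+d\mu,\qquad |F|\le\frac{C(|Y|+1/W)}{\gamma^2},\qquad d[\mu]\le\frac{C\,dt}{W\gamma^2}.$$
At a passage, $k$ is multiplied by the same factor as $Y$. So Lemma 5 and (3.8) give $|k|\prec W^{-2\delta}$ for $T\le t\le n_0$.

Equation (3.6) now reads
$$d\log M=d\mathcal M-\frac{1-\operatorname{Re}k^2-4W\operatorname{Im}(Yk)}{4W\gamma^2}\,dt .$$
For $t\ge T$ the numerator is $1+o(1)$. By (3.8), the times $t\le T$ contribute $o(1)$. Moreover
$$[\mathcal M]_{n_0}\le\int_0^{n_0}\frac{dt}{W\gamma^2}=\frac{n_0}{Wg^2\sin^2\phi}\asymp W^{50\delta},\qquad \phi=\arg\zeta .$$
Therefore, w.o.p.,
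$$\log\frac{M_{n_0}}{M_0}=-(1+o(1))\frac{n_0}{4Wg^2\sin^2\phi}.$$
This proves the proposition in this range. ∎

### 5.2. Proof for $Wg^2<W^{4\delta}$

Now $\gamma_1\asymp g^2$ may be below the level spacing of a block, so we reveal whole blocks. We have
$$M_0=\operatorname{Im}v^*(X-\zeta)^{-1}v,\qquad M_1=\operatorname{Im}v^*(X+V-z_1)^{-1}v,\qquad z_1=E+O(g^2).$$
Put $\zeta_\lambda=(\lambda+i\sqrt{4-\lambda^2})/2$. Lemma 2 gives $E=\zeta+1/\zeta+O(g^2)$ and $\operatorname{Im}\zeta\ge c$. Hence $|E|\le2-c$ and $\zeta=\zeta_E+O(g^2)$.

Call $X$ *regular* if its eigenvalues satisfy $\sum_j\min\{1,|a_j|\}\le\sqrt W$.

**Lemma 9.** *Let $X=\operatorname{diag}(a_j)$ be regular. Let $\rho_j$ be the density of the expected spectral measure of $X+V$ at the basis vector $e_j$. For $|\lambda|\le2-c$,*
$$\pi\rho_j(\lambda)=(1+O(W^{-1/2}))\operatorname{Im}(a_j-\zeta_\lambda)^{-1}.$$

*Proof.* First-order perturbation theory gives $\partial\rho/\partial a_j=-\rho_j'$. Differentiating (B) in $a_j$ and integrating in $\lambda$ from $+\infty$ yields
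$$\rho_j(\lambda)=\frac1{(2\pi i)^2}\int dw\oint d\omega\,\frac{\Phi(w)}{\Phi(\omega)\,(w-\omega)(w-a_j)(\omega-a_j)}.$$
Fix a small $\epsilon>0$. Deform the $\omega$-contour to the boundary of $\{|\omega|\le1\}\cup\{|\operatorname{Im}\omega|\le\epsilon\}$, and move the line to $\operatorname{Re}w=\lambda/2$. The contours now cross transversally at $\zeta_\lambda$ and $\bar\zeta_\lambda$. The residue at $w=\omega$ contributes
$$\frac1{2\pi i}\int_{\bar\zeta_\lambda}^{\zeta_\lambda}\frac{d\omega}{(\omega-a_j)^2}=\frac1\pi\operatorname{Im}\frac1{a_j-\zeta_\lambda}.$$

It remains to bound the double integral over the new contours. Let $\Psi(w)=\operatorname{Re}(w-\lambda)^2/2+\log|w|$, and let $\Delta(w)$ be the distance to $\{\zeta_\lambda,\bar\zeta_\lambda\}$.

- On the line, $\Psi(w)-\Psi(\zeta_\lambda)=\frac12(\log|w|^2-|w|^2+1)\le-c\Delta^2$, with $c$ independent of $\epsilon$.
- On the unit circle, $\Psi(\omega)-\Psi(\zeta_\lambda)=(\operatorname{Re}\omega-\lambda/2)^2\ge c\Delta^2$.
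- On the horizontal rays, the outward derivative of $\Psi$ is at least $|\operatorname{Re}\omega|(1+|\omega|^{-2})-|\lambda|\ge c|\omega|$ for small $\epsilon$. So the lower bound $c\Delta^2$ persists.

For $|\operatorname{Im}w|\ge\epsilon$ we have $|\partial_w\log(1-a/w)|\le C\min\{1,|a|\}$. By regularity, in this region
$$\log\left|\frac{\Phi(w)(w-a_j)^{\pm1}}{\Phi(\zeta_\lambda)(\zeta_\lambda-a_j)^{\pm1}}\right|=W(\Psi(w)-\Psi(\zeta_\lambda))+O(\sqrt W\,\Delta(w)).$$
On the part of the line with $|\operatorname{Im}w|<\epsilon$, the quantity $|\Phi(w)/(w-a_j)|$ is at most $e^{W\epsilon^2/2}$ times its value at height $\epsilon$. For small $\epsilon$ this preserves the exponential gain.

The double integral is therefore bounded by
$$\frac{C}{|a_j-\zeta_\lambda|^2}\iint\frac{e^{-cW(\Delta(w)^2+\Delta(\omega)^2)}}{|w-\omega|}\,|dw||d\omega|\le\frac{CW^{-1/2}}{|a_j-\zeta_\lambda|^2}.$$
This is the stated error. ∎

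**Lemma 10.** *If $X$ is regular, then $\mathbb EM_1\le(1+CW^{-1/2})M_0$. If also $\|X\|\le C_1W^{4\delta}$ for a fixed $C_1$, then $\mathbb EM_1^{1/2}\le(1-W^{-49\delta})M_0^{1/2}$.*

*Proof.* Diagonalize $X$. By invariance under diagonal unitaries, $\mathbb E\operatorname{Im}(X+V-z_1)^{-1}$ is diagonal, with entries $\int\gamma_1|\lambda-z_1|^{-2}\rho_j(\lambda)\,d\lambda$.

By Lemma 9, a fixed neighborhood of $E$ contributes at most $(1+CW^{-1/2})\operatorname{Im}(a_j-\zeta)^{-1}$. The rest contributes at most $Cg^2\,\mathbb E\|(X+V-E-i)^{-1}e_j\|^2$. The resolvent identity bounds this norm by $(1+\|Ve_j\|)/|a_j-E-i|$. So the rest is at most $Cg^2\operatorname{Im}(a_j-\zeta)^{-1}$, and the first claim follows.

For the second claim we show that $M_1$ fluctuates. Normalize $\|v\|=1$. Let $\mathcal N$ count the eigenvalues of $X+V$ within $C_2/W$ of $E$. For a large constant $C_2$, Lemma 9 gives $\mathbb E\mathcal N\ge4$. By (A) and the Paley–Zygmund inequality, $\mathbb P(\mathcal N\ge2)\ge c$. By interlacing, with probability at least $c$ the compression of $X+V$ to $v^\perp$ has an eigenvalue $d_1$ in this window.

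Condition on such a compression, with eigenvalues $d_l$. Schur's formula gives
$$M_1=\frac{\operatorname{Im}\omega}{|\omega|^2},\qquad \omega=z_1-v^*(X+V)v+\sum_l\frac{|b_l|^2}{d_l-z_1}.$$
The $b_l$ are independent, possibly non-centered, complex Gaussians of variance $1/W$. Condition on everything except $b_1$. Then $\omega$ moves on a line, and $|b_1|^2$ has density at most $W$.

The set where $|M_1/M_0-1|\le\varepsilon$ lies within $C\varepsilon/M_0$ of a circle of diameter $1/M_0$. It meets any line in length at most $C\sqrt\varepsilon/M_0$. Since $M_0\ge cW^{-8\delta}$, its conditional probability is at most
$$CW|d_1-z_1|\sqrt\varepsilon/M_0\le CW^{12\delta}\sqrt\varepsilon .$$
This is at most $1/2$ for $\varepsilon=cW^{-24\delta}$. Thus $R=M_1/M_0$ satisfies $\mathbb E(\sqrt R-1)^2\ge cW^{-48\delta}$. Conclude from the first claim and $2\sqrt R=1+R-(\sqrt R-1)^2$. ∎

Take $X_*=0$. By (3.3) and (A), conditionally on the past, the expected number of eigenvalues of $X_b$ with modulus above $x$ is at most $CWg^2/x$. This has two consequences.

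- The expectation of $\sum_j\min\{1,|a_j|\}$ is at most $W^{5\delta}$. So all $X_b$ with $b<n_0$ are regular, except with probability $n_0W^{5\delta-1/2}=o(W^{-1/5})$.
- For large $C_1$, the bound $\|X_b\|\le C_1W^{4\delta}$ has conditional probability at least $1/2$. Let $Q_b$ count the indices below $b$ at which it holds. Then $Q_{n_0}\ge n_0/4$ w.o.p.

By Lemma 10 and the Markov property,
$$\mathbf 1\{X_0,\dots,X_{b-1}\text{ regular}\}\;M_b^{1/2}\exp\big(W^{-49\delta}Q_b-CbW^{-1/2}\big)$$
is a supermartingale. Since $n_0W^{-49\delta}\ge W^\delta$, Markov's inequality completes the proof of Proposition 8. ∎

### 5.3. Arbitrary boundary matrices

**Proposition 11.** *There is a constant $p\in(0,1/8]$ such that $\mathbb EM_{n_0}^p\le\frac12M_0^p$ for every Hermitian $X$ and every $v$.*

*Proof.* Let $K$ and $K_*$ be the operators at the end of block $n_0$, with boundary matrices $X$ and $X_*$. Let $G=K^{-1}$, and let $\iota_a$ insert a vector into block $a$. Write $v=(X-\zeta)e$ and normalize $\|e\|=1$, so that $M_0=\gamma_0\asymp h$. Put
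$$\Xi=(1+\|V_1\|)^2\big(1+h\|P_{\{1,2\}}GP_{\{1,2\}}\|\big).$$
Lemma 4, with polarization and Fatou's lemma, gives $\mathbb E\,\Xi^{1/4}\le W^C$.

Computing $K\iota_1e$ shows that
$$\varphi:=G\iota_1v=\iota_1e-Gw,\qquad w=\iota_1(V_1-E+\zeta)e+g\iota_2e .$$
Hence, always,
$$M_{n_0}=\gamma_1\|\varphi_{n_0}\|^2=\operatorname{Im}w^*Gw\le C\,\Xi\,M_0 .$$

The operators $K$ and $K_*$ differ only in the first block. So $K_*\varphi=\iota_1v_*$, where
$$v_*=(X_*+V_1-E)\varphi_1+g\varphi_2,\qquad \|v_*\|\le CWh\,\Xi .$$
On the event of Proposition 8, it follows that $M_{n_0}\le CW^2\Xi^2e^{-W^{\delta/2}}M_0$. Use Cauchy–Schwarz on the complementary event:
$$\mathbb E(M_{n_0}/M_0)^p\le o(1)+CW^{-1/10}(\mathbb E\,\Xi^{2p})^{1/2}\le o(1)+CW^{-1/10+Cp}.$$
This tends to zero for small $p$. ∎

By the Markov property, for $X=0$ and a unit vector $v$,
$$\mathbb E(hM_{jn_0})^p\le C2^{-j}\qquad\text{for all }j\ge1. \tag{5.1}$$

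## 6. The upper bound

If $L\le W^\tau\xi$, the bound $\ell(\psi)\le N$ suffices. If $g=0$, every eigenvector lies in one block. So assume $g>0$ and $L>W^\tau\xi$. Put $R=n_0\lceil\log^2W\rceil$.

**The resolvent of a path.** Let $\Omega=\{1,2,\dots\}$ be a finite path of blocks, let $H_\Omega$ be the restriction of $H$ to it, and let $G_\Omega=(H_\Omega-E)^{-1}$. We claim that, for every $D$,
$$\int_J\mathbb P\big(g\|P_{\{b>R\}}G_\Omega P_1\|\ge\sqrt{r_0}/4\big)\,dE\le hW^{-D}. \tag{6.1}$$

Let $v$ be a unit vector in the first block, $n=jn_0<|\Omega|$, and $I_j=(n,n+n_0]\cap\Omega$. Let $\varphi=K_n^{-1}v$ for the sweep with $X=0$ at the end of block $n$, extended by zero. By (3.1),
$$(H_\Omega-E)\varphi=v-g\theta\,\iota_n\varphi_n+g\,\iota_{n+1}\varphi_n,\qquad g^2\|\varphi_n\|^2\le ChM_n .$$
Apply $P_{I_j}G_\Omega$, and note that $P_{I_j}\varphi=0$. This gives
$$\|P_{I_j}G_\Omega v\|\le C(hM_n)^{1/2}\|A_j\|_{\rm HS},\qquad A_j=P_{I_j}G_\Omega P_{\{n,n+1\}}. \tag{6.2}$$

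Boole's identity and polarization give $|\{E:|x^*G_\Omega x'|>t\}|\le C\|x\|\|x'\|/t$ for any vectors $x,x'$. For independent standard Gaussian vectors in the ranges of the two projections, $\|A_j\|_{\rm HS}^{2p}\le C\,\mathbb E_{x,x'}|x^*A_jx'|^{2p}$. Therefore, for every realization,
$$\frac1h\int_J(g\|A_j\|_{\rm HS})^{2p}\,dE\le C(n_0W^2)^p\le W^Cr_0^{\,p}.$$
Combining this with (5.1) and (6.2) by Cauchy–Schwarz,
$$\frac1h\int_J\mathbb E\big(g\|P_{I_j}G_\Omega v\|/\sqrt{r_0}\big)^p\,dE\le W^C2^{-j/2}.$$
Sum over a basis of vectors $v$ and over $j\ge\log^2W$. Markov's inequality gives (6.1).

**Eigenvectors.** For $a\in\mathbb Z_L$ and $r_0<r\le2r_0$, let $\Omega$ be the path of blocks at distance more than $r$ from $a$. Let $F$ be $\Omega$ without its first and last $R$ blocks.

Let $\mathcal B_{a,r}$ be the set of $E\in J$ such that $E$ is an eigenvalue of $H_\Omega$, or $g\|P_FG_\Omega P_b\|\ge\sqrt{r_0}/4$ for one of the two endpoints $b$ of $\Omega$. By (6.1) and reflection, $\mathbb E|\mathcal B_{a,r}|\le2hW^{-D}$.

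This set depends only on the blocks in $\Omega$. Conditionally on them, Lemma 4 with $\eta\downarrow0$ bounds the density on $J$ of the expected spectral measure at block $a$. Hence
$$\mathbb E\operatorname{Tr}P_a\mathbf 1_{\mathcal B_{a,r}}(H)\le CW^3h^{-1}\,\mathbb E|\mathcal B_{a,r}|\le CW^{3-D}. \tag{6.3}$$

Let $\psi$ be an eigenvector with eigenvalue $\lambda\in J$ and $\ell(\psi)>W^\tau\ell_*$. Fix $a$. For at least half of the values of $r$, both $\|\psi_{a\pm r}\|^2\le2/r_0$.

For such $r$ we must have $\lambda\in\mathcal B_{a,r}$. Indeed, on $\Omega$ the vector $(H_\Omega-\lambda)\psi$ consists of $-g\psi_{a\pm r}$ at the two endpoints. So $\lambda\notin\mathcal B_{a,r}$ would give $\|P_F\psi\|^2\le1/2$. This would force $\ell(\psi)\le W(2R+4r_0+1)\le W^\tau\ell_*$, a contradiction.

Weight this observation by $\|\psi_a\|^2$ and sum over $a$ and $\psi$:
$$\#\{\lambda\in J:\ell(\psi)>W^\tau\ell_*\}\le\sum_a\frac2{r_0}\sum_r\operatorname{Tr}P_a\mathbf 1_{\mathcal B_{a,r}}(H).$$
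By (6.3), the expectation is at most $CLW^{3-D}$. Since $D$ is arbitrary, Theorem 1(a) is proved. ∎

## 7. Proof of Theorem 1(b)

We first show that a threshold $L_\kappa$ exists. Write $J=[-E_*,E_*]$ and $\varphi(x)=(1-|x|/E_*)_+$. By Lemma 2 and $\nu(J)\ge1/2$, we have $\int\varphi\,d\nu\ge c$.

By Wick's formula, for $L>p$ the moment $\mathbb EN^{-1}\operatorname{Tr}(H/h)^p$ is a polynomial in $g/h$, $1/h$ and $1/W$ that does not depend on $L$. As $W\to\infty$ only non-crossing pairings survive, and their generating function solves (1.1). Since $(g/h,1/h)$ ranges over a bounded set, the method of moments gives
$$\mathbb EN^{-1}\operatorname{Tr}\varphi(H)-\int\varphi\,d\nu\to0\qquad\text{as }W,L\to\infty,$$
uniformly in $g$.

The function $N^{-1}\operatorname{Tr}\varphi(H)$ is $CN^{-1/2}$-Lipschitz in the Hilbert–Schmidt norm. By Gaussian concentration, $J$ contains at least $cN/2$ eigenvalues w.o.p. once $L$ exceeds a constant.

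Now let $L_\kappa$ be any threshold as in the theorem. For $L<L_\kappa$, the denominator in (b) is $N$, and the second assertion of (a) applies. For $L\ge L_\kappa$, the denominator is at least $cN$ w.o.p., and the first assertion of (a), with $D+1$ in place of $D$, gives the result. ∎
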